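# Interpolation for a countably compact extension of stationary logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend stationary logic by a quantifier which compares a tuple with its copies inside a countable elementary submodel. Under $\diamondsuit^*$, and hence under $\mathsf V=\mathsf L$, the resulting logic is countably compact and satisfies Craig's interpolation theorem. It also satisfies the Löwenheim–Skolem theorem down to $\aleph_1$, and its valid sentences are recursively enumerable. The same holds after adding uncountably many Cohen reals.

Feferman asked whether $\mathcal L(Q_1)$ has a countably compact extension with interpolation. It follows that a positive answer is consistent, relative to ZFC alone.

## 1. Compactness and interpolation theorems of extended logics

Signatures are many-sorted. Sorts count as symbols and are non-empty in every structure. A logic is *regular* if it respects isomorphisms, reducts and renamings, and is closed under the first-order operations, relativization and substitution (see Chapter II of [3]). It is *countably compact* if every countable, finitely satisfiable theory has a model. It has the *interpolation property* if

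(1.1) whenever a $\tau_0$-sentence $\varphi$ implies a $\tau_1$-sentence $\psi$, there is a $(\tau_0\cap\tau_1)$-sentence $\chi$ with $\varphi\models\chi$ and $\chi\models\psi$.

$\mathcal L(Q_1)$ is first-order logic with the quantifier "there are uncountably many". *Stationary logic* $\mathcal L^{\aleph_0}_{stat}$ has variables $X$ for countable sets, atomic formulas $x\,\varepsilon\,X$, and the quantifier $stat\,X$, "for stationarily many countable $X$". It contains $\mathcal L(Q_1)$, since $Q_1x\,\varphi$ is equivalent to $stat\,X\,\exists x\,(\neg\, x\,\varepsilon\,X\wedge\varphi)$.

**Theorem 1.1** (see Keisler [11], and Barwise, Kaufmann and Makkai [4]). *$\mathcal L(Q_1)$ and $\mathcal L^{\aleph_0}_{stat}$ are countably compact, and each has a complete finitary calculus.* ∎

For uncountable theories, compactness of stationary logic is a matter of large cardinals. Fuchino and Sakai [6] proved that, under $\mathsf V=\mathsf L$, weak compactness of its infinitary version characterizes the same cardinals as that of second-order logic, namely the weakly extendible ones. We shall see that, for countable theories, the same hypothesis lets us extend stationary logic to a logic which behaves much like first-order logic.

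Interpolation fails for both logics in Theorem 1.1. Feferman asked whether this can be repaired:

(1.2) Is there a countably compact extension of $\mathcal L(Q_1)$ with the interpolation property?

See [5], [8], and Question 1.1 in [16]; a recent survey of the area is [18]. The closest earlier result replaces $\aleph_1$ by a large cardinal.

**Theorem 1.2** (Hodges and Shelah [8]). *Suppose that $\kappa$ is strongly compact and there is a strongly compact cardinal above $\kappa$. Then first-order logic with the quantifier "there are at least $\kappa$ many" has a countably compact extension with the interpolation property.* ∎

Weaker forms of interpolation are also known. Shelah [15] found a compact logic with the Beth property, and showed that implications of countable-cofinality logic have interpolants in stationary logic. Mekler and Shelah [14] proved the consistency of the weak Beth property for $\mathcal L(Q_1)$. Shelah's infinitary logic in [16] has interpolation but is not countably compact.

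Recall that $\diamondsuit^*$ provides countable families $\mathcal A_\delta\subseteq\mathcal P(\delta)$, $\delta<\omega_1$, such that each $A\subseteq\omega_1$ satisfies $A\cap\delta\in\mathcal A_\delta$ for club many $\delta$. Jensen showed that it holds in $\mathsf L$. Our hypothesis is:

(1.3) either $\diamondsuit^*$ holds, or the universe is a generic extension by $\mathrm{Fn}(\lambda,2)$ for some uncountable $\lambda$.

In Section 2 we define, in ZFC, a regular logic $\mathcal L_{copy}$ with finite formulas which extends $\mathcal L^{\aleph_0}_{stat}$.

**Theorem 1.3.** *Assume (1.3). Then:*

(1) *Every countable, finitely satisfiable $\mathcal L_{copy}$-theory has a model of cardinality $\le\aleph_1$.*

(2) *$\mathcal L_{copy}$ has the interpolation property.*

(3) *The set of valid $\mathcal L_{copy}$-sentences is recursively enumerable.*

Thus (1.2) has a positive answer under (1.3). We do not settle (1.2) in ZFC. For this particular logic, some additional hypothesis is necessary (see the end of Section 2).

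Section 3 amalgamates finite approximations to a joint model of two theories. Section 4 assembles $\aleph_1$ such approximations, and Section 5 proves that the result is a model.

Several techniques are borrowed. The new quantifier is suggested by the reflection arguments for forcing with elementary submodels as side conditions (Todorčević [17]). Back-and-forth arguments of nonstandard length go back to Lindström [12]. Models of $\mathcal L(Q_1)$ are built from countable models of set theory in Hutchinson [9]. Our use of a diamond is modelled on Magidor and Malitz [13] and on Hart, Laflamme and Shelah [7].

## 2. The copy quantifier

We use the standard facts on clubs of countable sets in Chapter 8 of [10]. Let $H=\mathcal H(\theta)$ for a regular uncountable $\theta$, so that $[H]^{\aleph_0}\subseteq H$.

An *$n$-chain* is a sequence $\bar s=\langle s_1,\dots,s_n\rangle$ in $[H]^{\aleph_0}$ with $s_i\in s_j$ for $i<j$. The set of $n$-chains is $\mathrm{Ch}_n$. A set $Y\subseteq\mathrm{Ch}_n$ is *null* if $Y\cap C^n=\emptyset$ for some club $C\subseteq[H]^{\aleph_0}$, and *positive* otherwise. The null sets form a proper $\sigma$-ideal, to which "almost all" and $\subseteq^*$ refer. For $n=0$, only the empty set is null.

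Preimages of null sets under restriction to a subchain are null. Almost all chains consist of elementary submodels of any given expansion of $\langle H,\in\rangle$ in a countable signature.

A function $h:\mathrm{Ch}_n\to H$ is *$j$-regressive* if $h(\bar s)\in s_j$ for almost all $\bar s$.

**Lemma 2.1.** *Suppose that $Y\subseteq\mathrm{Ch}_n$ is positive and $h(\bar s)\in s_j$ for almost all $\bar s\in Y$. Put*
$$Y_{\bar r,c}=\{\bar t\in\mathrm{Ch}_{n-j+1}:\bar r^\frown\bar t\in Y,\ h(\bar r^\frown\bar t)=c\}.$$

(1) *$Y_{\bar s_{<j},h(\bar s)}$ is positive for almost all $\bar s\in Y$.*

(2) *On some positive subset of $Y$, $h(\bar s)$ depends only on $\bar s_{<j}$.*

(3) *For any $k$, a set $Z\subseteq\mathrm{Ch}_{k+1}$ is positive if and only if $\{s:\bar s^\frown s\in Z\}$ is stationary for a positive set of $\bar s$.*

**Proof.** (1): For each null $Y_{\bar r,c}$, choose a witnessing club $C_{\bar r,c}$. Let $C$ be the diagonal intersection of these clubs. Almost every $\bar s\in Y$ lies in $C^n$ and has $\langle\bar s_{<j},h(\bar s)\rangle\in s_l$ for all $l\ge j$. Its own tail then shows that $Y_{\bar s_{<j},h(\bar s)}$ is not null.

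(2): Whenever possible, choose $g(\bar r)$ with $Y_{\bar r,g(\bar r)}$ positive. By (1), the set $\{\bar s\in Y:h(\bar s)=g(\bar s_{<j})\}$ meets $C^n$ for every club $C$.

(3): For the forward direction, apply (1) at the last coordinate with $h$ constantly $\emptyset$. The converse is immediate. ∎

Every formula of $\mathcal L_{copy}$ comes with a list of variables $(X_1,\dots,X_n;\bar x)$. The order of the set variables matters. Formulas are generated as follows.

(2.1) $\top$, the first-order atomic formulas, and $x\,\varepsilon\,X_i$ are formulas. Formulas are closed under $\neg$, $\wedge$ and $\exists x$.

(2.2) A formula may be applied to an increasing subsequence of a list of set variables and to any individual variables of the right sorts.

(2.3) If $\psi(X_1,\dots,X_{n+1};\bar x)$ is a formula, so is $stat\,X_{n+1}\,\psi$.

(2.4) If $1\le i\le n$ and
$$\psi(X_1,\dots,X_{i-1},\ X'_i,\dots,X'_n,\ X_i,\dots,X_n;\ \bar x',\bar x)$$
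is a formula, where $\bar x'$ and $\bar x$ have the same sorts, then $copy_i\,\psi$ is a formula with variables $(X_1,\dots,X_n;\bar x)$.

Sentences are the formulas with an empty list of variables. Let $d(\varphi)$ be the nesting depth of $copy$ in $\varphi$.

A *scale* for a structure $\mathfrak A$ is a sequence of regular uncountable cardinals $\theta_0<\theta_1<\dots<\theta$ such that, for $H_m=\mathcal H(\theta_m)$, we have $\mathfrak A\in H_0$ and $H_m\in H_{m+1}$. Chains are taken in $H=\mathcal H(\theta)$.

Given a scale, we define $\mathfrak A\models\varphi(\bar s;\bar a)$ for arbitrary countable sets $s_1,\dots,s_n$. The clauses for (2.1) and (2.2) are the usual ones, with $\varepsilon$ read as $\in$. In the remaining two clauses, $m=d(\psi)$.

(2.5) $stat\,X_{n+1}\,\psi$ holds if $\{s\in[H_m]^{\aleph_0}:\mathfrak A\models\psi(\bar s,s;\bar a)\}$ is stationary.

(2.6) Put $\pi(\bar s,\bar a)=\langle s_i\cap H_m,\dots,s_n\cap H_m,\bar a\rangle$. Then $copy_i\,\psi$ holds if, for every $D\in s_i$ with $\pi(\bar s,\bar a)\in D\subseteq H_m$, there is a tuple $\langle s'_i,\dots,s'_n,\bar a'\rangle\in D\cap s_i$ of the same kind such that
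$$\mathfrak A\models\psi(\bar s_{<i},\ s'_i,\dots,s'_n,\ \bar s_{\ge i};\ \bar a',\bar a).$$

Thus $copy_i\,\psi$ says that each description in $s_i$ of the present tuple is also satisfied by a tuple in $s_i$ which is related to the present one by $\psi$. By elementarity, $copy_i\top$ holds for almost all chains.

By induction, the truth of $\varphi(\bar s;\bar a)$ depends on $\bar s$ only through the sets $s_l\cap H_{d(\varphi)}$. In particular, $H_m$ may be replaced by $H$ in (2.5).

We next characterize the new quantifier modulo null sets. Fix $1\le j\le n$. Write $\bar t\in\mathrm{Ch}_{2n-j+1}$ as $\bar r^\frown\bar v^\frown\bar v'$, where $\bar r$ has length $j-1$ and $\bar v,\bar v'$ have equal length. Put $\bar t^-=\bar r^\frown\bar v$ and $\bar t^+=\bar r^\frown\bar v'$. For $Y\subseteq\mathrm{Ch}_n$, let
$$Y^{[h]}=\{\bar t:\ \bar t^-,\bar t^+\in Y\text{ and }h(\bar t^-)=h(\bar t^+)\}.$$
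We call $B\subseteq\mathrm{Ch}_n$ a *$j$-limit set* of $E\subseteq\mathrm{Ch}_{2n-j+1}$ if

(2.7) $E\cap(\mathrm{Ch}_n\setminus B)^{[h]}$ is null for some $j$-regressive $h$; and

(2.8) $E\cap Y^{[h]}$ is positive for every positive $Y\subseteq^* B$ and every $j$-regressive $h$.

This notion is unaffected by null changes of $B$ and $E$. Moreover, *a $j$-limit set is unique modulo null sets*. Indeed, if $B$ and $B'$ are two such sets and $B\setminus B'$ is positive, then (2.8) for $B$ contradicts (2.7) for $B'$.

**Lemma 2.2.** *Let $w\subseteq\{1,\dots,n\}$ have $j$ as its $i$th element, and let $\bar f$ map $\mathrm{Ch}_n$ to tuples from $\mathfrak A$. Then*
$$B=\{\bar s:\mathfrak A\models copy_i\,\psi(\bar s{\restriction}w;\bar f(\bar s))\}$$
*is a $j$-limit set of*
$$E=\{\bar t:\mathfrak A\models\psi\bigl((\bar t^-{\restriction}w)\cup(\bar t^+{\restriction}w);\ \bar f(\bar t^-),\bar f(\bar t^+)\bigr)\},$$
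*where the union denotes the corresponding subchain of $\bar t$.*

**Proof.** Let $m=d(\psi)$, and write $\pi(\bar s)$ for $\pi(\bar s{\restriction}w,\bar f(\bar s))$.

(2.7): For $\bar s\notin B$, let $h(\bar s)\in s_j$ be a set $D$ for which (2.6) fails. Elsewhere let $h(\bar s)=\emptyset$. For almost all $\bar t$ we have $\pi(\bar t^-)\in t^+_j$. If such a $\bar t$ is in $(\mathrm{Ch}_n\setminus B)^{[h]}$, then $\pi(\bar t^-)\in h(\bar t^+)\cap t^+_j$. Hence $\bar t\notin E$.

(2.8): Let $C$ be a club of elementary submodels of $H$. We may assume $Y\subseteq B\cap C^n$. Choose $\bar s\in Y$ with $h(\bar s)\in s_j\prec\langle H,\in,Y,h,\pi\rangle$, and let
$$Y'=\{\bar s'\in Y:\bar s'_{<j}=\bar s_{<j},\ h(\bar s')=h(\bar s)\}.$$
The set $D=\pi''Y'\subseteq H_m$ belongs to $H$ and is definable from parameters in $s_j$. So $\pi(\bar s)\in D\in s_j$, and (2.6) provides a witness in $D\cap s_j$. By elementarity, this witness is $\pi(\bar s')$ for some $\bar s'\in Y'\cap s_j$. Then $\bar s'{}^\frown\bar s_{\ge j}$ is a chain from $C$ in $E\cap Y^{[h]}$. ∎

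**Proposition 2.3.** *For formulas without free set variables, truth is independent of the scale. $\mathcal L_{copy}$ is a regular logic extending $\mathcal L^{\aleph_0}_{stat}$.*

**Proof.** Take structures $\mathfrak A$ and $\mathfrak B$ with arbitrary scales. Since $\theta$ does not occur in (2.5) or (2.6), we may assume that it is the same for both.

Suppose that $g$ maps each sort of $\mathfrak B$ injectively into a sort of $\mathfrak A$. Suppose also that the images of the sorts and of the atomic relations of $\mathfrak B$ are definable in $\mathfrak A$, from parameters $\bar c$, by formulas without free set variables. Form $\varphi^*$ from $\varphi$ by inserting these definitions and relativizing each $\exists x$. The variables for $\bar c$ are carried along, and their primed versions in (2.4) are left unused. We claim that

(2.9) for almost all $\bar s$ and all $\bar b$, $\ \mathfrak B\models\varphi(\bar s;\bar b)\ \Leftrightarrow\ \mathfrak A\models\varphi^*(\bar s;g(\bar b),\bar c)$.

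We argue by induction on $\varphi$. For $x\,\varepsilon\,X_i$, use that almost every $s_i$ is closed under $g$ and $g^{-1}$. The steps for the connectives, $\exists$ and (2.2) are immediate. A club witnessing (2.9) for $\psi$ also witnesses it for $stat\,X\,\psi$.

For $copy_i\,\psi$, let $\bar f(\bar s)$ be a counterexample $\bar b$ whenever there is one. Apply Lemma 2.2 to $\bar f$ in $\mathfrak B$ and to $\langle g\circ\bar f,\bar c\rangle$ in $\mathfrak A$. The two sets $E$ agree modulo null sets by the induction hypothesis. Hence so do their limit sets, which proves (2.9).

If $g$ is an isomorphism, we can take $\varphi^*=\varphi$. This gives independence of the scale and invariance under isomorphisms. The general case gives relativization, substitution, and the replacement of constants by quantifiable variables. Reducts and renamings are handled by using a common scale.

Finally, the truth of a formula without $copy$ depends only on the traces of the $s_l$ on the structure. So sentences of stationary logic keep their usual meaning. ∎

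As an example, let $R$ be an irreflexive binary relation. The sentence
$$stat\,X\ \exists x\ \neg\, copy_1\neg R(x',x)$$
holds exactly when there is a sequence $\langle a_\alpha:\alpha<\omega_1\rangle$ with $R(a_\alpha,a_\beta)$ for all $\alpha<\beta$. Given the sequence, take $x=a_{s\cap\omega_1}$, and let $D$ consist of the tuples ending in some $a_\alpha$. Conversely, make the witness $D$ constant by Fodor's lemma. Then choose $\aleph_1$ sets $s$ successively, each containing the tuples $\pi$ of the earlier ones.

Hence $\mathcal L_{copy}$ contains the binary Magidor–Malitz quantifier. Countable compactness consistently fails for that quantifier (Abraham and Shelah [1]), so Theorem 1.3 (1) is not provable in ZFC alone.

## 3. Amalgamation of finite conditions

Let $\mathsf{ZFC}^*$ consist of Zermelo set theory with choice and finitely many further axioms of ZFC, enough to carry out Section 2. By reflection, any structure and scale belong to some $V_\xi\models\mathsf{ZFC}^*$ which computes their satisfaction relation correctly.

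Let $\tau_0,\tau_1$ be countable signatures with $\tau=\tau_0\cap\tau_1$ finite. A *weak pair* is a countable model $M$ of $\mathsf{ZFC}^*$ with nonstandard integers, together with structures $\mathfrak A_0,\mathfrak A_1$ and a common scale in the sense of $M$. The symbols of $\tau_e$ are identified with symbols of $\mathfrak A_e$ of the same kind, and we require:

(3.1) for every $\tau$-sentence $\varphi$, $\ M\models$ "$\mathfrak A_0\models\varphi\Leftrightarrow\mathfrak A_1\models\varphi$".

Fix a weak pair with underlying set $\omega$. In this section and the next, chains, positivity and satisfaction are understood in $M$. Sets of chains and functions on chains are elements of $M$. Formulas are standard.

Order
$$\mathbb I=(\omega_1\times\mathbb Q_{\ge0})\setminus\{\langle0,0\rangle\}$$
lexicographically, and identify an ordinal $\delta$ with $\langle\delta,0\rangle$. This order is dense and has no endpoints. For finite $u\subseteq\mathbb I$, we write $u<\gamma$ if all points of $u$ are below $\gamma$, and $u\cap\gamma$ for the part of $u$ below $\gamma$.

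Let $\mathrm{Ch}_u$ be $\mathrm{Ch}_{|u|}$ with its coordinates labelled increasingly by $u$. A *name* with support $u$ is a function from $\mathrm{Ch}_u$ to $H$. If $u\subseteq v$, names and subsets of $\mathrm{Ch}_u$ are identified with their pullbacks to $\mathrm{Ch}_v$. For $w\subseteq u$ and names $\bar b$ with values in $\mathfrak A_e$, put
$$[\![\varphi(w;\bar b)]\!]_e=\{\bar s\in\mathrm{Ch}_u:\mathfrak A_e\models\varphi(\bar s{\restriction}w;\bar b(\bar s))\}.$$

A *condition* is a quadruple $p=\langle u,Y_0,Y_1,L\rangle$ with the following properties.

(3.2) The *support* $u\subseteq\mathbb I$ is finite, and $Y_0,Y_1\subseteq\mathrm{Ch}_u$ are positive.

(3.3) $L$ is a finite set of pairs $\langle g_0,g_1\rangle$ of names with support $u$. The two names take values in the same sort of $\tau$, in $\mathfrak A_0$ and $\mathfrak A_1$ respectively.

(3.4) If $\langle\bar g_0,\bar g_1\rangle$ enumerates $L$ and $\varphi$ is a $\tau$-formula, then either $Y_e\subseteq^*[\![\varphi(u;\bar g_e)]\!]_e$ for both $e<2$, or $Y_e\subseteq^*[\![\neg\varphi(u;\bar g_e)]\!]_e$ for both $e<2$.

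Let $\mathbb P$ be the set of conditions. We put $q\le p$ if $u^p\subseteq u^q$, $L^p\subseteq L^q$, and $Y^q_e\subseteq^*Y^p_e$ for $e<2$. By (3.1), there is a trivial condition with empty support. We write $p\Vdash_e Y$ for $Y^p_e\subseteq^*Y$, and $p\Vdash_e\varphi(w;\bar b)$ for $p\Vdash_e[\![\varphi(w;\bar b)]\!]_e$.

A *move* is an order-preserving injection from a finite subset of $\mathbb I$ into $\mathbb I$. Moves act on names and conditions by relabelling, and they preserve $\le$ and $\Vdash_e$. Every move extends to any larger finite set, so moves also preserve incompatibility. Since $M$ is countable, there are only countably many conditions up to moves.

A *shift of $u$ at $\gamma\in u$* is a move $\sigma$ on $u$ which fixes $u\cap\gamma$ pointwise and has $u<\sigma(\gamma)$. For $z=(w;\bar b)$ and $z'=(w';\bar b')$, we abbreviate $\psi(w\cup w';\bar b,\bar b')$ to $\psi(z,z')$.

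**Lemma 3.1.** *Let $p$ be a condition with support $u$, let $e<2$, and let $\psi$ be a $\tau_e$-formula.*

(1) *If $Y\subseteq Y^p_e$ is positive, then $q\Vdash_eY$ for some $q\le p$.*

(2) *If $b$ is a name with support $u$ and values in a $\tau$-sort of $\mathfrak A_e$, then $b$ is the $e$th entry of a pair in $L^q$ for some $q\le p$.*

(3) *If $p\Vdash_e stat\,X\,\psi(w;\bar b)$ and $u<\gamma$, then $q\Vdash_e\psi(w\cup\{\gamma\};\bar b)$ for some $q\le p$.*

(4) *Suppose that $z=(w;\bar b)$, that $p\Vdash_e copy_i\,\psi(z)$, and that $\sigma$ is a shift of $u$ at the $i$th point of $w$. Then $q\Vdash_e\psi(z,\sigma z)$ for some $q\le p,\sigma p$.*

**Proof.** (1): Replace $Y^p_e$ by $Y$.

For the other parts, assume by symmetry that $e=0$. Write $p=\langle u,Y_0,Y_1,L\rangle$, and let $\langle\bar g_0,\bar g_1\rangle$ enumerate $L$.

It suffices to arrange (3.4) for an arbitrary finite set $\Delta$ of $\tau$-formulas. Indeed, consider the statement that the required sets and names exist and satisfy (3.4) for all formulas with code below $k$. It is expressible in $M$. If it holds for all standard $k$, then by overspill it holds for a nonstandard $k$.

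By a *$\Delta$-type* we mean a conjunction containing each member of $\Delta$ or its negation.

(2): Choose a $\Delta$-type $\chi$ such that $Y_0'=Y_0\cap[\![\chi(u;\bar g_0,b)]\!]_0$ is positive. By (3.4), $Y_1\subseteq^*[\![\exists x\,\chi(u;\bar g_1,x)]\!]_1$. Let the name $b'$ choose witnesses. Use $Y'_0$, $Y_1$ and $L\cup\{\langle b,b'\rangle\}$.

(3): We work in $\mathrm{Ch}_v$ for $v=u\cup\{\gamma\}$. By Lemma 2.1 (3), the set $Y_0\cap[\![\psi(w\cup\{\gamma\};\bar b)]\!]_0$ is positive. For some $\Delta$-type $\chi$, its intersection $Y'_0$ with $[\![\chi(v;\bar g_0)]\!]_0$ is positive.

Then $stat\,X\,\chi$ holds on a positive subset of $Y_0$. By (3.4), it holds almost everywhere on $Y_1$. So $Y'_1=Y_1\cap[\![\chi(v;\bar g_1)]\!]_1$ is positive. Use $Y'_0$, $Y'_1$ and $L$.

(4): Let the $i$th point of $w$ be the $j$th point of $u$. We work in $\mathrm{Ch}_v$ for $v=u\cup\sigma u$. For each $\Delta$-type $\chi$ and each $l<2$, put
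$$E^\chi_l=[\![\chi(v;\bar g_l,\sigma\bar g_l)]\!]_l,\qquad B^\chi_l=[\![copy_j\,\chi(u;\bar g_l)]\!]_l.$$
By Lemma 2.2, $B^\chi_l$ is a $j$-limit set of $E^\chi_l$. Combining finitely many functions, we find one $j$-regressive $h$ which witnesses (2.7) for all the pairs $B^\chi_0,E^\chi_0$.

By Lemma 2.2 for $\psi$, the set $Y_0^{[h]}\cap[\![\psi(z,\sigma z)]\!]_0$ is positive. For some $\chi$, its intersection $Y'_0$ with $E^\chi_0$ is positive. By the choice of $h$, it follows that $Y_0\cap B^\chi_0$ is positive.

Now $copy_j\,\chi$ is a $\tau$-formula, so (3.4) gives $Y_1\subseteq^*B^\chi_1$. By (2.8), the set $Y'_1=Y_1^{[h]}\cap E^\chi_1$ is positive. Use $Y'_0$, $Y'_1$ and $L\cup\sigma L$. ∎

Taking $\psi=\top$ in (4), we see that every condition is compatible with each of its shifts.

## 4. Existence of good filters

A *pattern* of length $n$ is a pair $z=(w;\bar b)$, where $w\subseteq\{1,\dots,n\}$ and $\bar b$ is a tuple of functions from $\mathrm{Ch}_n$ into sorts of one of the structures $\mathfrak A_e$. For $t\in[\mathbb I]^n$, let $z_t$ be $z$ with its coordinates relabelled by $t$. There are countably many patterns.

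For a filter $G\subseteq\mathbb P$, let $W$ be the union of the supports of its members. We write $G\Vdash_e\cdots$ if $p\Vdash_e\cdots$ for some $p\in G$. The filter is *good* if $W$ contains all non-zero countable ordinals, and the following hold for $e<2$ and all supports contained in $W$.

(4.1) For each $Y\subseteq\mathrm{Ch}_u$, either $G\Vdash_eY$ or $G\Vdash_e\mathrm{Ch}_u\setminus Y$.

(4.2) If $G\Vdash_e b\in s_\gamma$, then $G\Vdash_e b=b'$ for some name $b'$ with support below $\gamma$.

(4.3) Each name with values in a $\tau$-sort of $\mathfrak A_e$ is the $e$th entry of a pair in $L^p$ for some $p\in G$.

(4.4) If $G\Vdash_e stat\,X\,\psi(w;\bar b)$, then $G\Vdash_e\psi(w\cup\{\delta\};\bar b)$ for stationarily many $\delta<\omega_1$.

(4.5) Let $z=(w;\bar b)$ be a pattern of length $n$, and let $j$ be the $i$th element of $w$. Let $S\subseteq\omega_1$ be stationary and $r\in[W]^{j-1}$. Suppose that, for each $\delta\in S$, the set $t_\delta\in[W]^n$ begins with $r^\frown\delta$ and $G\Vdash_e copy_i\,\psi(z_{t_\delta})$. Then there are $\beta,\delta\in S$ with $t_\beta<\delta$ and $G\Vdash_e\psi(z_{t_\beta},z_{t_\delta})$.

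In (4.4) and (4.5), stationarity in $\omega_1$ is meant in the real universe.

**Proposition 4.1.** *If $\diamondsuit^*$ holds, there is a good filter.*

**Proof.** Let $\mathbb P_\delta$ be the countable set of conditions with support below $\delta$. We construct an increasing continuous sequence of filters $G_\delta\subseteq\mathbb P_\delta$, $0<\delta<\omega_1$, whose union $G$ will be good.

A *copy of $q$ below $\delta$* is a condition $\sigma q\in\mathbb P_\delta$, where $\sigma$ fixes $u^q\cap\delta$ pointwise. Put $\mathbb S_0=\mathbb P$. For $\delta>0$, let $\mathbb S_\delta$ be the set of conditions which have a copy below $\delta$ in $G_\delta$.

A *$\delta$-requirement* is a set $\mathcal R$ of pairs $\langle q,t\rangle$, with $q\in\mathbb P$ and $t\subseteq u^q$, such that

(4.6) $\mathcal R$ is closed under moves which fix the points $\le\delta$ and keep the other points above $\delta$; and

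(4.7) for all $q\in\mathbb S_\delta$ and $t\subseteq u^q$, there is $q'\le q$ in $\mathbb S_\delta$ with $\langle q',t\rangle\in\mathcal R$.

A filter *fulfils* $\mathcal R$ if, for each subset $t$ of the support of one of its members, it contains some $q'$ with $\langle q',t\rangle\in\mathcal R$. This property passes to increasing unions.

At stage $\delta$ we declare countably many $\delta$-requirements. We maintain that $G_\delta$ fulfils all requirements declared before stage $\delta$, and that each non-zero ordinal below $\delta$ occurs in the support of a member of $G_\delta$.

*The $0$-requirements.* For a condition $p$ and $e<2$, consider the following tasks for an extension $q\le p$.

(a) Decide a given subset of $\mathrm{Ch}_{u^p}$ on side $e$.

(b) Given $p\Vdash_e b\in s_\gamma$, obtain $q\Vdash_e b=b'$ for a name $b'$ with support $u^p\cap\gamma$.

(c) Pair a given name as in Lemma 3.1 (2).

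(d) Given $p\Vdash_e stat\,X\,\psi(w;\bar b)$, obtain $q\Vdash_e\psi(w\cup\{\gamma\};\bar b)$ for some $\gamma$ above $u^p$.

(e) Given $p\Vdash_e copy_i\,\psi(z)$, obtain $q\le\sigma p$ and $q\Vdash_e\psi(z,\sigma z)$ for some shift $\sigma$ as in Lemma 3.1 (4).

By Lemmas 3.1 and 2.1 (2), each task is accomplished densely below $p$. Up to moves there are countably many tasks.

For a representative task with condition $p$, we declare the following $0$-requirement. It contains all $\langle q,t\rangle$ with $|t|\ne|u^p|$. If $t=\rho u^p$ for a move $\rho$, it contains $\langle q,t\rangle$ when $q$ is incompatible with $\rho p$ or accomplishes the moved task.

A filter fulfilling these requirements accomplishes all tasks of all its members. In particular, $G$ will satisfy (4.1)–(4.3).

**Claim 4.1.1.** *Let $\delta>0$, and suppose that $q\in\mathbb S_\delta$ and $\delta\in u^q$.*

(1) *There is a copy $\sigma q\in G_\delta$ below $\delta$ with $\sigma(\delta)$ above the support of any given member of $G_\delta$.*

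(2) *Let $\sigma q$ be a copy below $\delta$, and let $p\le\sigma q$ be in $G_\delta$. Then there is a move $\rho$ on $u^p$ which extends $\sigma^{-1}$ and fixes the points below $\sigma(\delta)$. For this move, $\rho p\le q$ and $\rho p\in\mathbb S_\delta$.*

⊢ (1): Take any copy $\sigma_0q\in G_\delta$, and let $p\in G_\delta$ extend it and the given member. Task (e) with $\psi=\top$ gives a shift $\sigma_1$ of $u^p$ at $\sigma_0(\delta)$ with $\sigma_1p\in G_\delta$. Put $\sigma=\sigma_1\sigma_0$.

(2): The move $\rho$ exists since $\mathbb I$ is dense and has no last point. We have $\rho p\le\rho\sigma q=q$, and $p$ is a copy of $\rho p$ below $\delta$. ⊣

We call $\rho p$ a *lift of $p$ along $\sigma$*.

*The $\delta$-requirements for $\delta>0$.* By coding, $\diamondsuit^*$ gives countable families $\mathcal A_\delta$ of subsets of $[\mathbb I_{<\delta}]^{<\omega}$ such that each $A\subseteq[\mathbb I]^{<\omega}$ has $\{t\in A:t<\delta\}\in\mathcal A_\delta$ for club many $\delta$.

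Consider $e,\psi,i,z,n,r$ as in (4.5), with $r<\delta$. Consider also $A\in\mathcal A_\delta$ such that every $t'\in A$ has size $n$, begins with $r$, and satisfies $G_\delta\Vdash_e copy_i\,\psi(z_{t'})$. For each such choice we declare the set $\mathcal R$ of pairs $\langle q,t\rangle$ satisfying:

(4.8) if $t$ has size $n$ and begins with $r^\frown\delta$, and $q$ has a copy $\sigma q\in G_\delta$ below $\delta$ with $\sigma t\in A$, then $q\Vdash_e\psi(z_{t'},z_t)$ for some $t'\in A$.

Clearly $\mathcal R$ satisfies (4.6). To check (4.7), we may assume that the hypothesis of (4.8) holds for $q,t,\sigma$. Put $t'=\sigma t$, and choose $p\le\sigma q$ in $G_\delta$ with $p\Vdash_e copy_i\,\psi(z_{t'})$.

Task (e) gives a shift $\sigma'$ of $u^p$ at $\sigma(\delta)$ and a condition $p'\le p,\sigma'p$ in $G_\delta$ with $p'\Vdash_e\psi(z_{t'},z_{\sigma't'})$. Lift $p'$ along $\sigma'\sigma$. The lifting move fixes $t'$ and sends $\sigma't'$ to $t$. So the lift $q'\le q$ lies in $\mathbb S_\delta$ and satisfies $q'\Vdash_e\psi(z_{t'},z_t)$. This proves (4.7).

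*The successor step.* Fix in advance disjoint stationary sets $S_{p,\gamma}\subseteq\omega_1$ for $p\in\mathbb P$ and $\gamma\in u^p$. The filter $G_{\delta+1}$ is generated by a descending sequence $\langle q_k:k<\omega\rangle$ in $\mathbb S_\delta\cap\mathbb P_{\delta+1}$.

For $\delta=0$, let $q_0$ be trivial. For $\delta>0$, choose $p\in G_\delta$ and $\gamma\in u^p$, with $\delta\in S_{p,\gamma}$ if possible. There are members of $G_\delta$ with non-empty support by task (d). Let $q_0\in\mathbb P_{\delta+1}$ be a shift of $p$ at $\gamma$ which sends $\gamma$ to $\delta$.

Given $q=q_k$, we can extend it within $\mathbb S_\delta$ in each of the following ways.

- *Below a given $p\in G_\delta$.* Choose a copy $\sigma q\in G_\delta$ with $u^p<\sigma(\delta)$. Lift a common extension of $p$ and $\sigma q$ in $G_\delta$.
- *Below some $q'$ with $\langle q',t\rangle\in\mathcal R$, for a given $t\subseteq u^q$ and a declared $\beta$-requirement $\mathcal R$ with $\beta<\delta$.* Choose a copy $\sigma q\in G_\delta$ with $\sigma(\delta)>\beta$. There is $p\in G_\delta$ with $\langle p,\sigma t\rangle\in\mathcal R$. Lift a common extension of $p$ and $\sigma q$ in $G_\delta$, by a move $\rho$. Then $\langle\rho p,t\rangle\in\mathcal R$ by (4.6).
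- *The same for a declared $\delta$-requirement.* This is (4.7). It is the only case needed when $\delta=0$.

In each case, a move fixing $u^q$ and all points $\le\delta$ brings the extension into $\mathbb P_{\delta+1}$ and preserves the stated properties. There are countably many demands, so one sequence meets them all. This completes the construction.

*Verification of (4.4).* Task (d) gives $p\in G$ with $p\Vdash_e\psi(w\cup\{\gamma\};\bar b)$, where $\gamma$ is above $w$ and the supports of $\bar b$. For all sufficiently large $\delta\in S_{p,\gamma}$, the condition $q_0$ of stage $\delta$ satisfies $q_0\Vdash_e\psi(w\cup\{\delta\};\bar b)$.

*Verification of (4.5).* Put $A=\{t_\delta:\delta\in S\}$. Choose a countable $N\prec\mathcal H(\omega_2)$ containing $M$, the sequence of filters and the data of (4.5), such that $\delta=N\cap\omega_1\in S$ and $A\cap N\in\mathcal A_\delta$. Then $G\cap N=G_\delta$. By elementarity, $G_\delta\Vdash_e copy_i\,\psi(z_{t'})$ for all $t'\in A\cap N$. So the requirement (4.8) for $A\cap N$ was declared at stage $\delta$.

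Take $q\in G$ such that $\langle q,t_\delta\rangle$ belongs to this requirement. The model $N$ contains $u^q\cap\delta$ and the type of $q$ up to moves. By elementarity, $q$ has a copy $\sigma q\in G\cap N$ below $\delta$ with $\sigma t_\delta\in A\cap N$. Now (4.8) gives $\beta\in S$ with $t_\beta<\delta$ and $q\Vdash_e\psi(z_{t_\beta},z_{t_\delta})$. ∎

For the other half of (1.3) we use the following consequence of the characterization of Cohen algebras (see [2]):

(4.9) If a poset is the union of a continuous $\omega_1$-chain of countable regular suborders, then its product with $\mathrm{Fn}(\omega_1,2)$ is forcing equivalent to $\mathrm{Fn}(\omega_1,2)$.

**Proposition 4.2.** *If the universe is a generic extension by $\mathrm{Fn}(\lambda,2)$ for an uncountable $\lambda$, there is a good filter.*

**Proof.** The weak pair is coded by a real. So it lies in an intermediate model $V_1$ over which the universe is again an $\mathrm{Fn}(\lambda,2)$-extension.

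In $V_1$, each $\mathbb P_\delta$ with $\delta>0$ is regular in $\mathbb P$. First, common extensions can be moved below $\delta$. Second, let $q\notin\mathbb P_\delta$, let $\sigma q$ be a copy below $\delta$, and let $p\le\sigma q$ be in $\mathbb P_\delta$. Then some shift of $p$ extends $q$, so $p$ is compatible with $q$.

By (4.9), the universe is therefore a $\mathbb P\times\mathrm{Fn}(\lambda,2)$-extension of $V_1$. Let $G$ be the generic filter on the first factor.

Properties (4.1)–(4.3) follow by density. Any point can be added to a support: use Lemma 3.1 (3) if it is above the support, and otherwise use Lemma 3.1 (4) with the lower copy starting at that point. Thus $W=\mathbb I$. The product is ccc, so each club in $\omega_1$ contains a club of $V_1$. Hence Lemma 3.1 (3) gives (4.4).

Suppose that a condition of the product forces the hypothesis of (4.5) for fixed $e,\psi,i,z,r$. For stationarily many $\delta$, it has an extension $\langle q_\delta,c_\delta\rangle$ which forces $\delta\in S$, decides $t_\delta$, and has $q_\delta\Vdash_e copy_i\,\psi(z_{t_\delta})$.

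By Fodor's lemma, we may assume that $u^{q_\delta}\cap\delta$ is constant, and that $\langle q_\delta,t_\delta\rangle$ is constant up to moves. Choose $\beta,\delta$ with $u^{q_\beta}<\delta$ and with $c_\beta,c_\delta$ compatible. Then $q_\delta$ is a shift of $q_\beta$ at $\beta$. Lemma 3.1 (4) provides an extension forcing the conclusion of (4.5). ∎

## 5. Compactness, completeness and interpolation of $\mathcal L_{copy}$

Let $G$ be a good filter for a weak pair, and fix $e<2$. By (4.1), the relation $G\Vdash_e$ defines ultrafilters on the $M$-subsets of $\mathrm{Ch}_u$, for finite $u\subseteq W$. They contain no null sets and are coherent under pullbacks.

Let $K$ be the set of names with support in $W$, modulo $G\Vdash_e b=b'$. Let $K_\delta$ consist of the classes of names with support below $\delta$. The sets $K_\delta$ are countable and form a continuous chain with union $K$. For $0<\delta<\omega_1$ we have

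(5.1) $\ b\in K_\delta\ \Leftrightarrow\ G\Vdash_e b\in s_\delta$.

The forward direction holds since, in $M$, almost every $s_\delta$ contains the earlier coordinates and is closed under a given function. The converse is (4.2).

Let $\mathfrak B_e$ be the $\tau_e$-structure whose sorts consist of the classes of names with values in the corresponding sorts of $\mathfrak A_e$. Its functions and relations are defined as in an ultrapower. It has cardinality $\le\aleph_1$.

Fix a scale for $\mathfrak B_e$ in the real universe, with all the objects above in its first level. We denote real chains by $\bar N$ and $\bar T$. For almost all $\bar N$, the $N_l$ are elementary submodels, the sets $\delta_l=N_l\cap\omega_1$ are increasing ordinals, and $N_l\cap K=K_{\delta_l}$. We consider only such chains, and put $w(\bar N)=\{\delta_1,\dots,\delta_n\}$.

**Lemma 5.1.** *Let $\varphi$ be a $\tau_e$-formula. For almost all $\bar N$ and all $\bar b$,*
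$$\mathfrak B_e\models\varphi(\bar N;\bar b)\quad\Leftrightarrow\quad G\Vdash_e\varphi(w(\bar N);\bar b).$$

**Proof.** We use induction on $\varphi$. The atomic cases follow from the definition and (5.1). Rule (2.2) is immediate. The connectives and $\exists$ are treated as in Łoś's theorem, using choice in $M$.

Let $\varphi=stat\,X\,\psi$, and write $w=w(\bar N)$. If $G\Vdash_e\varphi(w;\bar b)$, then by (4.4), $G\Vdash_e\psi(w\cup\{N\cap\omega_1\};\bar b)$ for stationarily many $N$. Otherwise, Lemma 2.1 (3) in $M$ shows that $G\Vdash_e\neg\psi(w\cup\{\delta\};\bar b)$ for all sufficiently large $\delta$. In both cases the induction hypothesis gives the conclusion.

Let $\varphi=copy_i\,\psi$. Let $\bar g(\bar N)$ be a counterexample $\bar b$ whenever there is one, and put $z(\bar N)=(w(\bar N);\bar g(\bar N))$. Define
$$B=\{\bar N:G\Vdash_e\varphi(z(\bar N))\},\qquad E=\{\bar T:G\Vdash_e\psi(z(\bar T^-),z(\bar T^+))\}.$$
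By the induction hypothesis, $E$ agrees modulo a null set with the set $E$ of Lemma 2.2 for $\mathfrak B_e$ and $\bar g$. Since limit sets are unique, it suffices to show that $B$ is an $i$-limit set of $E$.

**Claim 5.1.1.** *$B$ and $E$ satisfy (2.7).*

⊢ In $M$, choose a set $D(\bar s,\bar a)$ witnessing the failure of (2.6) whenever $\varphi(\bar s;\bar a)$ fails in $\mathfrak A_e$. For $\bar N\notin B$, apply the functions $D$ and $\pi$ of $M$ pointwise to $z(\bar N)$. This gives elements $h(\bar N)$ and $k(\bar N)$ of $K$ with
$$G\Vdash_e\ k(\bar N)\in h(\bar N)\in s_{\delta_i}.$$
By (5.1), $h(\bar N)\in N_i$. Setting $h=\emptyset$ elsewhere, we obtain an $i$-regressive function.

Consider $\bar T$ with $\bar T^-,\bar T^+\notin B$ and $h(\bar T^-)=h(\bar T^+)$. For almost all such $\bar T$, we have $k(\bar T^-)\in T^+_i$. With $\delta=T^+_i\cap\omega_1$, (5.1) gives
$$G\Vdash_e\ k(\bar T^-)\in h(\bar T^+)\cap s_\delta.$$
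By the choice of $D$, it follows that $G\Vdash_e\neg\psi(z(\bar T^-),z(\bar T^+))$. So $\bar T\notin E$. ⊣

**Claim 5.1.2.** *$B$ and $E$ satisfy (2.8).*

⊢ Let $Y\subseteq B$ be positive, let $h$ be $i$-regressive, and let $C$ be a club. We may assume $Y\subseteq C^n$.

Each $z(\bar N)$ is represented by a pattern placed on a finite set $t(\bar N)\subseteq W$. There are countably many patterns, so we may assume that the pattern is the same for all $\bar N\in Y$. Then $t(\bar N)$ determines $z(\bar N)$.

The function $\bar N\mapsto\langle h(\bar N),t(\bar N)\cap\delta_i\rangle$ is $i$-regressive. By Lemma 2.1 (1), there is $Y'\subseteq Y$ on which this function and $\bar N_{<i}$ are constant, and whose set of tails $\bar N_{\ge i}$ is positive. Hence
$$S=\{N_i\cap\omega_1:\ \bar N\in Y',\ N_i\prec\langle H,\in,Y',t\rangle\}$$
is stationary. For each $\delta\in S$ choose a witness $\bar N^\delta$.

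By (4.5), there are $\beta,\delta\in S$ with $t(\bar N^\beta)<\delta$ and $G\Vdash_e\psi(z(\bar N^\beta),z(\bar N^\delta))$. The finite set $t(\bar N^\beta)$ belongs to $N^\delta_i$. By elementarity, there is $\bar N'\in Y'\cap N^\delta_i$ with $t(\bar N')=t(\bar N^\beta)$. Then $\bar N'{}^\frown\bar N^\delta_{\ge i}$ is a chain from $C$ in $E\cap Y^{[h]}$. ⊣

This completes the induction. ∎

**Theorem 5.2.** *Assume (1.3). For every weak pair there is a $(\tau_0\cup\tau_1)$-structure of cardinality $\le\aleph_1$ which satisfies, for both $e<2$, all $\tau_e$-sentences that $M$ regards as true in $\mathfrak A_e$.*

**Proof.** Take a good filter $G$ by Proposition 4.1 or 4.2. By Lemma 5.1 with $n=0$, the structure $\mathfrak B_e$ satisfies the required $\tau_e$-sentences.

The pairs in the sets $L^p$, $p\in G$, induce a relation between $\mathfrak B_0{\restriction}\tau$ and $\mathfrak B_1{\restriction}\tau$. It is total and onto by (4.3). By (3.4) and the directedness of $G$, it preserves all atomic formulas and their negations, including equalities. So it is an isomorphism. Identifying the two reducts along it gives the desired structure. ∎

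**Proof of Theorem 1.3.** Let $T_e$ be a $\tau_e$-theory for $e<2$, with $\tau_0,\tau_1,\tau$ as in Section 3. We first observe:

(5.2) Suppose that, for all finite $T'_e\subseteq T_e$ and every finite set $\Delta$ of $\tau$-sentences, some models of $T'_0$ and $T'_1$ agree on $\Delta$. Then $T_0\cup T_1$ has a model of cardinality $\le\aleph_1$.

To see this, consider the countable first-order theory which describes a weak pair and contains "$\mathfrak A_e\models\varphi$" for all $\varphi\in T_e$. It has constants for the structures, the scale, the symbols and a nonstandard integer. Each finite part holds in some $V_\xi$. So the theory has a countable model, and Theorem 5.2 applies.

(1): Let $T_0$ be the given theory. Apply (5.2) with $T_1=\emptyset$ and with $\tau_1$ a finite subsignature of $\tau_0$.

(2): Suppose that $\varphi\models\psi$. We may assume that the signatures are finite. Apply (5.2) to $\{\varphi\}$ and $\{\neg\psi\}$. We obtain a finite set $\Delta$ of $\tau$-sentences on which no model of $\varphi$ agrees with a model of $\neg\psi$. The disjunction of the $\Delta$-types of the models of $\varphi$ is an interpolant.

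(3): It suffices to show that

(5.3) $\varphi$ is valid $\ \Leftrightarrow\ \mathsf{ZFC}^*\vdash$ "$\varphi$ is valid".

The implication from right to left holds in ZFC, since a countermodel would be recognized in some $V_\xi\models\mathsf{ZFC}^*$. If the right side fails, some countable model of $\mathsf{ZFC}^*$ with nonstandard integers contains a structure $\mathfrak A$ which it regards as a model of $\neg\varphi$. Theorem 5.2 with $\mathfrak A_0=\mathfrak A_1=\mathfrak A$ gives a real model of $\neg\varphi$. ∎

**Corollary 5.3.** *Assume (1.3). Then $\mathcal L_{copy}$ satisfies Beth's definability theorem, and Robinson's consistency theorem for countable signatures. An interpolant can be computed from any valid implication.*

**Proof.** The first two assertions follow from Theorem 1.3 (1) and (2) by the usual arguments. For the last, enumerate the valid sentences until both $\varphi\to\chi$ and $\chi\to\psi$ appear for some $\chi$ in the common signature. ∎

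The following consequence needs no additional hypothesis.

**Corollary 5.4.** *In ZFC, every valid implication of $\mathcal L^{\aleph_0}_{stat}$ has an interpolant in $\mathcal L_{copy}$.*

**Proof.** By Theorem 1.1, the implication is also valid in $\mathsf L$. Theorem 1.3 gives an interpolant there. By (5.3) in $\mathsf L$, the theory $\mathsf{ZFC}^*$ proves the validity of the two resulting implications. Hence they are valid in $\mathsf V$. ∎

We conclude with two questions which the construction leaves open. The second is Question 1.2 (2) in [16].

**Problem 5.5.** *Does (1.2) have a positive answer in ZFC? What is the answer under the Proper Forcing Axiom?*

**Problem 5.6.** *Is there a regular proper extension of first-order logic which has the interpolation property and is compact for theories of all cardinalities?*
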